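\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amssymb,mathtools,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{note}{Note}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OK}{\mathcal{O}_K}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Congruent copies of planar patterns]{Congruent copies of planar patterns:\\ a short proof with a uniform exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many congruent copies of a given $k$-point pattern can $n$ points in the plane contain? Bhattacharya and Goenka showed that the answer is at least of order $n^{1+\delta_S}$, where $\delta_S>0$ depends on the arithmetic of the pattern $S$. We give a short proof of their theorem. It consists of two pigeonhole arguments, and beyond basic algebraic number theory it uses only Minkowski's theorem and a textbook example of an infinite class field tower. The proof also gives more: one may take $\delta_S=\delta/(k\log k)$, with $\delta>0$ absolute, for every pattern and for all large $n$.
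\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Counting the occurrences of a fixed pattern in a finite point set is one of the basic themes of discrete geometry; see \cite{BP} and \cite[Chapter~6]{BMP}. We consider planar patterns up to congruence. For a finite set $S\subset\R^2$, let $f_S(n)$ be the largest number of subsets congruent to $S$ that a set of $n$ points in the plane can have.

The case $|S|=2$ is the unit distance problem of Erd\H{o}s~\cite{Erd}, whose grid construction has $n^{1+c/\log\log n}$ unit distances. Spencer, Szemer\'edi, and Trotter~\cite{SST} proved the upper bound $O(n^{4/3})$, which carries over to every $S$ with $|S|\ge2$. In 2026, OpenAI~\cite{OpenAI} used number fields of large degree to obtain $n^{1+c}$ unit distances. That argument was simplified by Alon et al.~\cite{Rem} and quantitatively refined by Sawin~\cite{Saw}.

Bhattacharya and Goenka~\cite[Theorem~1.1]{BG} extended the lower bound to all patterns, and so answered a question of Brass and Pach~\cite[Problem~6]{BP}. Their theorem makes three assertions about a finite set $S$ with $|S|\ge2$. First, there are $C_S,\delta_S>0$ such that $f_S(n)\ge C_Sn^{1+\delta_S}$ for infinitely many $n$. Second, $f_S(n)\ge (C_S/2)n^{1+\delta_S/2}$ for all large $n$. Third, if $S\subset\C$ is affinely independent over $\overline{\Q}$, then $\delta_S$ can be taken to be an absolute constant divided by $|S|\log|S|$. We prove the following stronger statement.

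\begin{theorem}
\label{thm:main}
There is an absolute constant $\delta>0$ such that every set $S\subset\R^2$ of $k\ge2$ points satisfies
\begin{equation*}
    f_S(n)\ge\frac{1}{2k^2}\,n^{1+\delta/(k\log k)}
\end{equation*}
for all $n$ large enough in terms of $k$.
\end{theorem}

All three assertions follow at once, with $C_S=1/(2k^2)$ and $\delta_S=\delta/(k\log k)$. Theorem~\ref{thm:main} also confirms the expectation, recorded in a note in \cite{BG}, that the exponent can be made to depend on $|S|$ alone.

The proof in \cite{BG} starts from Sawin's construction, which needs a tower with prescribed behavior at a set of primes and a bound for relative class numbers. It then expands $S$ in a basis over the union of the tower, averages over translates of a product lattice, and projects injectively to the plane. None of these steps is needed here, and we use no result on unit distances.

\subsection{Proof overview}
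\label{sec:overview}

Identify the plane with $\C$. We work in a number field $K\subset\C$ of large degree $d$ and bounded root discriminant, and write $B(X)$ for the set of its integers whose conjugates all have absolute value at most $X$.

The first step finds $4^d$ elements of one absolute value in $B(R)$, where $R$ is an absolute constant. We choose $K$ so that it has many real embeddings, which complex conjugation on $K$ arranges in pairs. Take a box that contains a nonzero integer $x$ by Minkowski's theorem. Stretching it at one embedding of a pair and shrinking it at the other preserves both its volume and the resulting bound on the conjugates of $x\overline{x}$. This produces many integers $x$ but few values of $|x|^2$, so some value is popular.

The second step handles the pattern $S=\{z_1,\dots,z_k\}$. The sets
\begin{equation*}
    P_t=z_1B(tR)+\dots+z_kB(tR)
\end{equation*}
satisfy $P_t+uS\subseteq P_{t+1}$ for all $u\in B(R)$. Their sizes are bounded by a polynomial in $t$, so at some early stage $|P_{t+1}|\le2^d|P_t|$. The $4^d$ choices of $u$ outweigh this loss. Since only an upper bound on $|P_t|$ is required, linear relations among the $z_i$ play no role.

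Several of the ingredients come from earlier work. The use of boxes in fields of bounded root discriminant is due to OpenAI~\cite{OpenAI}; see \cite{Rem,Tao} for expositions. The first step adapts the classical proof of Dirichlet's unit theorem. Its closest predecessor is the manuscript~\cite{Ant}, which uses norm-one units in fields of mixed signature to obtain $n^{1+c\log\log\log n/\log\log n}$ unit distances; an approach through relative units is also reported in \cite[Section~5.7]{Col}. Bloom, Sawin, Schildkraut, and Zhelezov~\cite{BSSZ} showed that real places can replace split primes in the sum-product problem. Lee, Pohoata, and Zhu~\cite{LPZ} avoided the class group by pigeonholing on $x^2+y^2$, while still using split primes. The second step is the standard argument that subexponential growth yields F\o lner sets, and the slow growth of sumsets of the unit directions was noted by Solymosi~\cite{Sol}. From \cite{BG} we keep the idea of adding dilates of boxes, and the passage to all large $n$ by disjoint translates.

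\subsection{Organization}

Section~\ref{sec:prelims} states the two classical theorems that we use and sets up the fields. Theorem~\ref{thm:main} is proved in Section~\ref{sec:construction}. Section~\ref{sec:examples}, which is not needed for the proof, discusses some particular patterns.

\begin{note}
We have not optimized $\delta$; the proof allows $\delta=10^{-43}$. For special patterns such as the equilateral triangle, the numerical exponents computed in \cite[Section~4]{BG} are far larger, and we do not recover them.
\end{note}

\section{Preliminaries}
\label{sec:prelims}

We write $\OK$ for the ring of integers of a number field $K$, and $\Delta_K$ for its discriminant. The letter $\tau$ ranges over all embeddings $K\hookrightarrow\C$.

\begin{theorem}[Minkowski; see {\cite[Theorem~I.5.3]{Neu}}]
\label{thm:mink}
Let $c_\tau$ be positive reals such that $c_\tau=c_{\overline{\tau}}$ for every nonreal $\tau$, and $\prod_\tau c_\tau>|\Delta_K|^{1/2}$. Then some nonzero $x\in\OK$ satisfies $|\tau(x)|\le c_\tau$ for all $\tau$.
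\end{theorem}

\begin{theorem}[Golod--Shafarevich~\cite{GS}; see \cite{Roq}]
\label{thm:GS}
Let $D=2\cdot3\cdot5\cdot7\cdot11\cdot13\cdot17\cdot19$. The field $\Q(\sqrt{D})$ has Galois extensions of arbitrarily large $2$-power degree that are unramified at all finite and infinite places.
\end{theorem}

This is the standard real quadratic example: by genus theory the class group has $2$-rank at least $6$, which exceeds the threshold $2+2\sqrt{3}$ for the $2$-class field tower to be infinite. Adjoining one square root gives the fields we need. Throughout, put $A=2^{10}$.

\begin{proposition}
\label{prop:fields}
Let $m\ge1$ be a power of two and let $d=4m$. There is a number field $K\subset\C$ of degree $d$, closed under complex conjugation, with $|\Delta_K|^{1/2}<A^d$ and with exactly $2m$ real embeddings. These can be labeled $\sigma_1,\sigma_1',\dots,\sigma_m,\sigma_m'$ so that $\sigma_j'(x)=\sigma_j(\overline{x})$ for all $x\in K$.
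\end{proposition}

\begin{proof}
A finite $2$-group has subgroups of every index dividing its order. Hence Theorem~\ref{thm:GS} gives an everywhere unramified extension $F$ of $\Q(\sqrt D)$ of degree $m$. The field $F\subset\R$ is totally real, and $\Delta_F=(4D)^m$. Let $K=F(\theta)$, where $\theta=iD^{1/4}$. Since $\theta^2=-\sqrt{D}$ and $\overline{\theta}=-\theta$, the field $K$ has degree $4m$ and is closed under conjugation.

Exactly $m$ embeddings of $F$ send $\sqrt D$ to $-\sqrt D$. Each has two real extensions, given by $\theta\mapsto\pm D^{1/4}$, and these form a pair $\sigma_j,\sigma_j'$. All other embeddings of $K$ send $\theta$ to $\pm iD^{1/4}$. Finally, the relative discriminant of $K/F$ divides $4\theta^2$, and $D<2^{24}$, so
\begin{equation*}
    |\Delta_K|\le\Delta_F^2\,(4\sqrt D)^{2m}=(2^8D^3)^m<2^{80m}=A^{2d}.\qedhere
\end{equation*}
\end{proof}

\section{Construction}
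\label{sec:construction}

Fix $m$, $d$, and $K$ as in Proposition~\ref{prop:fields}. For an integer $X\ge0$, let
\begin{equation*}
    B(X)=\{x\in\OK \colon |\tau(x)|\le X\text{ for all }\tau\}\subset\C.
\end{equation*}
If $x,y\in B(X)$ are congruent modulo $2X+1$, then $(x-y)/(2X+1)$ is an algebraic integer whose norm has absolute value less than $1$, so $x=y$. Thus $B(X)$ injects into $\OK/(2X+1)\OK$, and
\begin{equation}
\label{eqn:box}
    |B(X)|\le(2X+1)^d.
\end{equation}
Define the absolute constants $M=(24A^3)^4$ and $R=2^MA$.

\begin{lemma}
\label{lem:directions}
There is a set $U\subseteq B(R)\setminus\{0\}$ of at least $4^d$ complex numbers that all have the same absolute value.
\end{lemma}

\begin{proof}
For each $e\in\{1,\dots,M\}^m$, Theorem~\ref{thm:mink} gives a nonzero $x_e\in\OK$ with
\begin{equation}
\label{eqn:skew}
    |\sigma_j(x_e)|\le2^{e_j}A,\qquad|\sigma_j'(x_e)|\le2^{-e_j}A,\qquad|\tau(x_e)|\le A
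\end{equation}
for all $j$ and all nonreal $\tau$, because these $d$ bounds have product $A^d$. Clearly $x_e\in B(R)$.

We first show that the $x_e$ have few absolute values. Precomposition with complex conjugation swaps $\sigma_j$ with $\sigma_j'$ and permutes the nonreal embeddings. So \eqref{eqn:skew} gives $|\tau(x_e)\tau(\overline{x_e})|\le A^2$ for every embedding $\tau$, that is, $|x_e|^2=x_e\overline{x_e}\in B(A^2)$. By \eqref{eqn:box}, $|x_e|$ takes at most $(3A^2)^d$ values.

Next we show that no element is repeated too often. If $x_e=x_{e'}$, then using the smaller of the two bounds \eqref{eqn:skew} at each embedding gives
\begin{equation*}
    1\le|N_{K/\Q}(x_e)|\le A^d\prod_{j=1}^m2^{-|e_j-e_j'|}.
\end{equation*}
Fix $e'$. The right-hand side, summed over all $e\in\Z^m$, equals $A^d3^m\le(2A)^d$. Hence at most $(2A)^d$ indices $e$ have $x_e=x_{e'}$.

There are $M^m=(24A^3)^d$ indices in all, so some absolute value is shared by at least
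\begin{equation*}
    \frac{(24A^3)^d}{(3A^2)^d\,(2A)^d}=4^d
\end{equation*}
distinct elements $x_e$.
\end{proof}

\subsection{Construction for a fixed degree}

Let $S=\{z_1,\dots,z_k\}\subset\C$ with $k\ge2$, and put
\begin{equation*}
    Q=3Rk,\qquad T=Q^2,\qquad Z=Q^{3k}.
\end{equation*}
These numbers do not depend on $d$. Since $Q\le2^Q$ and $3k\le Q$, we have $Z\le2^T$.

\begin{proposition}
\label{prop:block}
There is a nonempty set $P\subset\C$ with $|P|\le Z^d$ that contains at least $2^d|P|/k^2$ congruent copies of $S$.
\end{proposition}

\begin{proof}
For $0\le t\le T$, let
\begin{equation*}
    P_t=\{z_1x_1+\dots+z_kx_k \colon x_1,\dots,x_k\in B(tR)\}.
\end{equation*}
Then $P_0=\{0\}$, and \eqref{eqn:box} gives $1\le|P_t|\le(2TR+1)^{kd}\le Z^d$. The $T$ ratios $|P_{t+1}|/|P_t|$ have product $|P_T|\le2^{Td}$, so we may fix $t<T$ with $|P_{t+1}|\le2^d|P_t|$.

Take $U$ from Lemma~\ref{lem:directions}, and let $\rho>0$ be the absolute value of its elements. For $p\in P_t$ and $u\in U$, the set $p+uS$ is congruent to $\rho S$. It lies in $P_{t+1}$, because adding $uz_i$ to $p$ just replaces $x_i$ by $x_i+u$. The pair $(p,u)$ is determined by the two points $p+uz_1$ and $p+uz_2$, so each set arises from at most $k^2$ pairs. Therefore $P=\rho^{-1}P_{t+1}$ contains at least $4^d|P_t|/k^2\ge2^d|P|/k^2$ congruent copies of $S$.
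\end{proof}

\subsection{Construction for all large $n$}

It remains to choose the degree.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $n\ge Z^4$, let $d\ge4$ be the power of two with $Z^d\le n<Z^{2d}$, and take $P$ from Proposition~\ref{prop:block}. Form an $n$-point set from $\lfloor n/|P|\rfloor\ge n/(2|P|)$ disjoint translates of $P$ and arbitrary further points. This shows that
\begin{equation}
\label{eqn:final}
    f_S(n)\ge\frac{2^dn}{2k^2}\ge\frac{1}{2k^2}\,n^{1+1/(2\log_2Z)}.
\end{equation}
As $k\ge2$, we have $2\log_2Z=6k\log_2(3Rk)\le6\log_2(6R)\,k\log_2k$. The theorem follows with $\delta=(\log2)/(6\log_2(6R))$.
\end{proof}

\section{Examples}
\label{sec:examples}

We close by comparing the exponent with those in \cite[Section~4]{BG} and recording two small variations of the proof.

\begin{example}[Triangles and regular polygons]
Theorem~\ref{thm:main} gives one exponent, $\delta/(3\log3)$, for all triangles. A common exponent was obtained in \cite{BG} for the triangles $\{0,1,\zeta\}$ with $\zeta$ a root of unity. For the regular $k$-gon, the general exponent in \cite{BG} has order $1/k^2$, and Theorem~\ref{thm:main} raises this to order $1/(k\log k)$.
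\end{example}

\begin{example}[Arithmetic progressions]
For $S=\{0,1,\dots,k-1\}$, use $P_t=B(tkR)$ in Proposition~\ref{prop:block}. We still have $P_t+uS\subseteq P_{t+1}$ for $u\in U$, and now $|P_t|\le Q^{3d}$ for $t\le T$. Thus \eqref{eqn:final} holds with $Z=Q^3$. This gives the exponent $\delta/\log k$, of the same order as in \cite{BG}.
\end{example}

\begin{example}[Large patterns]
Let $S$ be any pattern with $k\ge3$ points. As in the results on many sums and products in \cite{BSSZ,Sol}, it pays to let the amount of stretching grow with $k$. Replace $M$ by $LM$, where $L=\lceil\log_2k\rceil$, and set $R=2^{LM}A$. The count in Lemma~\ref{lem:directions} becomes $|U|\ge(4L^{1/4})^d$, so the factor $2^d$ in Proposition~\ref{prop:block} and in \eqref{eqn:final} becomes $(2L^{1/4})^d$. We still have $\log Z=O(k\log k)$. The exponent $\delta/(k\log k)$ in Theorem~\ref{thm:main} may therefore be replaced by
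\begin{equation*}
    \frac{\log(2L^{1/4})}{2\log Z}\ge\frac{c\log\log k}{k\log k},
\end{equation*}
where $c>0$ is absolute.
\end{example}

\end{document}
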